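# All syzygies of the CoHa modules arising from smooth models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzen gave a presentation of the cohomology of smooth models of quiver moduli as a module over the semistable cohomological Hall algebra. We determine every graded Betti number of the minimal free resolution of this module, for every quiver, stability and framing. The answer is a product formula whose exponents are the mixed Hodge numbers of the moduli spaces of stable representations. For symmetric quivers the formula can be read backwards. It then gives all Betti numbers of the moduli spaces of simple representations.

## 1. Introduction

### Setting

We work over $\mathbb C$, with rational coefficients. Fix a quiver $Q$ with Euler form $\chi$, a stability $\theta$, a slope $\mu$ and a framing vector $n\in\mathbb N^{Q_0}$. Let $\Gamma_+$ be the set of nonzero dimension vectors of slope $\mu$, and let $\Gamma=\Gamma_+\cup\{0\}$.

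For $d\in\Gamma$ let $\mathfrak M_d=[R_d^{\rm sst}/G_d]$ be the stack of semistable representations, with tautological bundles $\mathcal E_i$. Let $M_d^{\rm st}$ be the moduli space of stable representations, and let $\hat M_d$ be the $n$-framed smooth model of [ER]. The semistable cohomological Hall algebra (CoHa) of [KS] and its framed left module are
$$\mathcal H=\bigoplus_{d\in\Gamma}H^*(\mathfrak M_d),\qquad \mathcal N=\bigoplus_{d\in\Gamma}H^*(\hat M_d).$$
Pull-back is an $\mathcal H$-linear map $\rho:\mathcal H\to\mathcal N$. Put $\mathcal H_+=\bigoplus_{d\ne0}\mathcal H_d$, and define
$$\sigma(b)=\prod_i c_{d_i}(\mathcal E_i)^{n_i}\cup b\qquad(b\in\mathcal H_d).$$

We grade by the dimension of cycles:
$$\mathcal H_{d,k}=H^{\rm BM}_{2k}(\mathfrak M_d)=H^{-2\chi(d,d)-2k}(\mathfrak M_d),\qquad \mathcal N_{d,k}=H^{-2\chi(d,d)-2k}(\hat M_d).$$
Degrees multiply by the rule $(d,k)(e,l)=(d+e,k+l-\chi(e,d))$. Since $\mathcal H_0=\mathbb Q$, the module $\mathcal N$ has a minimal graded free resolution. Its $i$-th term is $\mathcal H\otimes\operatorname{Tor}_i^{\mathcal H}(\mathbb Q,\mathcal N)$.

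### Previous results

Franzen's main theorem [F, Theorem 3.2] says that $\rho$ is surjective with kernel $\mathcal H*\sigma(\mathcal H_+)$. This is the first step of a free resolution, and it is in general far from minimal.

The theorem was stated for Chow groups. Franzen and Reineke [FR] proved that these agree with cohomology. They also identified the indecomposables of $\mathcal H$ with the equivariant Chow groups of the stable loci.

For $\theta=0$, Franzen and Mozgovoy [FM] found bases of $\mathcal N$. For symmetric $Q$ and $\theta=0$, Dotsenko and Mozgovoy [DoM] described its dual using vertex algebras. Davison and Meinhardt [DM] proved wall-crossing and PBW decompositions for CoHas with potential. Recently Jindal and Lim [JL] proved the analogue of Franzen's presentation for Quot schemes of curves.

The relations of $\mathcal H$ itself are known in special cases, such as symmetric quivers [Ef] and the Kronecker quiver [FR2]. I know of no earlier determination of the syzygies of $\mathcal N$, or of the relations of $\mathcal H$, for general quivers.

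### New results

Using the weight filtration on compactly supported cohomology, put
$$h_d^{j,k}=\dim\operatorname{Gr}^W_{2k}H_c^{2k+j}(M_d^{\rm st}),\qquad P_d(q,t)=\sum_{j,k\ge0}h_d^{j,k}\,t^jq^k .$$

**Theorem A.** *For all $Q,\theta,\mu,n$, the cohomology of each $M_d^{\rm st}$ is of Hodge–Tate type, and*
$$\sum_{i,d,k}\dim\operatorname{Tor}_i^{\mathcal H}(\mathbb Q,\mathcal N)_{d,k}\;t^iq^kx^d=\prod_{d\in\Gamma_+}\ \prod_{j,k\ge0}\ \prod_{l\ge1}\Big(1+(-1)^jt^{j+1}q^{k-l-n\cdot d}x^d\Big)^{(-1)^jh_d^{j,k}}. \tag{1}$$

The product is an ordinary commutative product, even when $\chi$ is not symmetric. No genericity, coprimality or acyclicity is assumed. The theorem determines all terms of the minimal resolution; it does not assert a closed formula for the differentials.

For $n=0$ we have $\mathcal N=\mathbb Q$, so (1) also counts the generators, relations and higher syzygies of the algebra $\mathcal H$. Two specializations of this case were known. The coefficient of $t^1$ corresponds to the description of indecomposables in [FR]. The value at $t=-1$ is the Hodge-theoretic form of the Mozgovoy–Reineke formula counting stable representations [MR].

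Franzen's presentation enters in the following sharper form.

**Proposition B.** *The map $\sigma$ is an algebra endomorphism and $\rho$ is surjective. For every graded linear section $s$ of $\rho$, the map*
$$\mathcal N\otimes\mathcal H\to\mathcal H,\qquad a\otimes b\mapsto s(a)*\sigma(b),$$
*is bijective. Thus $\mathcal H$ is free as a right $\mathcal H$-module via $\sigma$, and $\mathcal N\cong\mathcal H\otimes_\sigma\mathbb Q$.*

This is a Harder–Narasimhan argument of a known kind; compare [FR, §6] and [JL, Proposition 4.4]. The main work is the computation of $\operatorname{Tor}^{\mathcal H}(\mathbb Q,\mathbb Q)$.

Now let $Q$ be symmetric and $\theta=\mu=0$, so that stable means simple. Put $\epsilon_d=(-1)^{\chi(d,d)}$ and $x^d\circ x^e=q^{-\chi(d,e)}x^{d+e}$. In $\prod^\circ$, all products and powers are taken with respect to $\circ$. Define integers $c_{d,k}$, which encode the Donaldson–Thomas invariants, by
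$$\sum_d\frac{q^{-\chi(d,d)}x^d}{\prod_i\prod_{\nu=1}^{d_i}(1-q^{-\nu})}=\prod_{d\neq0,\,k}^{\circ}\big(1-\epsilon_dq^kx^d\big)^{-\epsilon_dc_{d,k}}. \tag{2}$$

**Corollary C.** *The mixed Hodge numbers of the moduli spaces of simple representations of a symmetric quiver are determined by*
$$\prod_{d\ne0}\prod_{j,k\ge0}\prod_{l\ge1}\big(1+(-1)^jt^{j+1}q^{k-l}x^d\big)^{(-1)^jh_d^{j,k}}=\prod_{d\ne0,\,k}^{\circ}\big(1+\epsilon_d\,tq^kx^d\big)^{\epsilon_dc_{d,k}}. \tag{3}$$

The point counts [R, MR] and Chow groups [FR] of these spaces were known. Their cohomology is generally not pure, so the Betti numbers cannot be read off from the point counts. For loop quivers and $d=2$ the rational cohomology was computed by Gant and Williams [GW]. I know of no earlier formula for general $d$.

**Sources of ideas.** The proof categorifies the Hall algebra inversion used in [R, MR]. Lemma 2 adapts a complementation argument for posets [BW]. Lemma 3 uses Vassiliev's realization of the complex of subspaces as a sphere [V]. Lemma 5 uses a support-dimension argument in the style of Duflot [Du] and Allday–Franz–Puppe [AFP].

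## 2. Conventions and cited facts

Write $|d|=\sum_i d_i$. The semistable representations of slope $\mu$, together with $0$, form an abelian category $\mathcal C$ of finite length. Its simple objects are the stable representations. The words *subobject*, *simple* and *length* refer to $\mathcal C$.

By King [K], the points of the GIT quotient $M_d$ are the semisimple objects. The map $\kappa:\mathfrak M_d\to M_d$ takes an object to its semisimplification. In each fibre the semisimple orbit is closed. The map $\mathfrak M_d^{\rm st}\to M_d^{\rm st}$ is a $\mathbb G_m$-gerbe over a smooth variety.

By [FR, Theorem 5.1], the cycle map $A^*_{G_d}(R_d^{\rm sst})_{\mathbb Q}\to H^*(\mathfrak M_d)$ is an isomorphism. Hence odd cohomology vanishes, and $H^{2a}(\mathfrak M_d)$ is a sum of copies of $\mathbb Q(-a)$. The same result for the framed quiver shows that our statements also hold in Franzen's Chow-theoretic setting.

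For $\mathbf d=(d^1,\dots,d^r)\in\Gamma^r$ with sum $d$, let $\mathfrak F_{\mathbf d}$ be the stack of flags $0=U_0\subset\dots\subset U_r=X$ in $\mathcal C$ with $\dim U_a/U_{a-1}=d^a$. It is the quotient of the semistable block upper triangular representations by the block upper triangular group. There are maps
$$\prod_a\mathfrak M_{d^a}\xleftarrow{\ \rm gr\ }\mathfrak F_{\mathbf d}\xrightarrow{\ \pi\ }\mathfrak M_d .$$
The map $\pi$ is representable and projective. The map $\rm gr$ is smooth, satisfies ${\rm gr}_*\mathbb Q=\mathbb Q$, and has relative dimension
$$c(\mathbf d)=-\sum_{a<b}\chi(d^b,d^a).$$
The $r$-fold product in $\mathcal H$ is $\pi_*{\rm gr}^*$.

We use mixed Hodge modules on stacks, with their six operations and their $\infty$-categorical enhancement [T]. The enhancement lets us form total cofibres of cubes. All functors are derived, $\omega$ is the dualizing complex, and $\langle c\rangle=(c)[2c]$.

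We use the base change formula $i^!f_*=f_*i^!$. We also use that a bounded below complex with constructible cohomology vanishes if its costalks at all closed points vanish. This is the Verdier dual of the corresponding statement for stalks.

## 3. Proof of Proposition B

Let $\mathfrak V_d\to\mathfrak M_d$ be the total space of $\bigoplus_i\mathcal E_i^{\oplus n_i}$. The map $\sigma$ multiplies by the Euler class of this bundle. The Whitney formula and the projection formula give $\sigma(a*b)=\sigma(a)*\sigma(b)$.

A point of $\mathfrak V_d$ is a framed object $(X,f)$. Let $\langle f\rangle$ be the smallest subobject containing the image of $f$. By [ER, Proposition 3.3], $\hat M_d$ is the open locus where $\langle f\rangle=X$.

For $p,e\in\Gamma$ with $p+e=d$, let $\mathfrak T_p$ be the stack of triples $(X,U,f)$, where $U$ is a subobject of dimension $p$ containing the image of $f$. The forgetful map $\phi_p:\mathfrak T_p\to\mathfrak V_d$ is proper. Over $\mathfrak F_{(p,e)}$, the stack $\mathfrak T_p$ is a subbundle of the pull-back of $\mathfrak V_d$, and the quotient bundle is the pull-back of $\mathfrak V_e$. Identifying $H^*(\mathfrak T_p)=\mathcal H_p\otimes\mathcal H_e$ and $H^*(\mathfrak V_d)=\mathcal H_d$, we therefore get
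$$\phi_{p*}(a\otimes b)=a*\sigma(b). \tag{4}$$

Choose a total order $\preceq$ on the possible $p$ that refines the order by $|p|$. Let $\mathfrak S_p$ be the locus where $\dim\langle f\rangle=p$, and put $\mathfrak U_p=\bigcup_{p'\succeq p}\mathfrak S_{p'}$. The complement of $\mathfrak U_p$ is the union of the images of the $\phi_{p'}$ with $p'\prec p$. So $\mathfrak U_p$ is open.

Over $\mathfrak U_p$, a point of $\mathfrak T_p$ must have $U=\langle f\rangle$. Thus $\phi_p$ is injective there, with image $\mathfrak S_p$. The tangent space to a fibre is
$$\{h\in\operatorname{Hom}_Q(U,X/U): hf=0\}.$$
It vanishes, because $\ker h$ is a subobject containing the image of $f$. Hence $\phi_p$ identifies $\phi_p^{-1}(\mathfrak U_p)$ with a smooth closed substack $\mathfrak S_p\subset\mathfrak U_p$. In particular $H^*(\mathfrak S_p)=\mathcal N_p\otimes\mathcal H_e$.

At a split point $(U\oplus V,f)$, the normal space to $\mathfrak S_p$ is a quotient of
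$$\bigoplus_{\alpha:i\to j}\operatorname{Hom}(U_i,V_j)\oplus\bigoplus_i\operatorname{Hom}(\mathbb C^{n_i},V_i).$$
The scalar automorphisms of $V$ act on it with weight one. By the Atiyah–Bott lemma [AB, Proposition 13.4], the Euler class of the normal bundle is not a zero divisor. The Gysin map is therefore injective, and we have exact sequences
$$0\to\mathcal N_p\otimes\mathcal H_e\to H^*(\mathfrak U_p)\to H^*(\mathfrak U_p\setminus\mathfrak S_p)\to0 .$$

These show that $\rho$ is onto, and they filter $\mathcal H_d$ with subquotients $\mathcal N_p\otimes\mathcal H_e$. By (4), the class $s(a)*\sigma(b)$ restricts on $\mathfrak U_p$ to the Gysin image of $a\otimes b$. This proves bijectivity.

Finally, (4) gives $\mathcal H*\sigma(\mathcal H_+)\subset\ker\rho$. Bijectivity gives $\mathcal H=s(\mathcal N)\oplus s(\mathcal N)*\sigma(\mathcal H_+)$. Hence $\ker\rho=\mathcal H*\sigma(\mathcal H_+)$, that is, $\mathcal N\cong\mathcal H\otimes_\sigma\mathbb Q$. ∎

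Apply the exact functor $\mathcal H\otimes_\sigma-$ to a minimal free resolution of $\mathbb Q$. The result is a free resolution of $\mathcal N$, and it is minimal because $\sigma(\mathcal H_+)\subset\mathcal H_+$. The map $\sigma$ changes degrees by the automorphism $(d,k)\mapsto(d,k-n\cdot d)$ of the grading monoid. Therefore
$$\operatorname{Tor}_i^{\mathcal H}(\mathbb Q,\mathcal N)_{d,\,k-n\cdot d}\cong\operatorname{Tor}_i^{\mathcal H}(\mathbb Q,\mathbb Q)_{d,k}. \tag{5}$$
It remains to prove Theorem A for $n=0$.

## 4. A sheaf-theoretic bar complex

Fix $d\in\Gamma_+$. For $S\subset\{1,\dots,|d|-1\}$, let $\pi_S:\mathfrak F_S\to\mathfrak M_d$ parametrize chains of nonzero proper subobjects whose set of total dimensions is $S$. It is a disjoint union of stacks $\mathfrak F_{\mathbf d}$ with $\mathbf d\in\Gamma_+^{|S|+1}$, and $\mathfrak F_\emptyset=\mathfrak M_d$.

Forgetting members of a chain makes the $\mathfrak F_S$ a commutative cube with proper maps. Let $\mathcal B$ be the total complex of the resulting cube $S\mapsto\pi_{S*}\omega_{\mathfrak F_S}$, with the term $S$ placed in homological degree $|S|+1$. In other words, $\mathcal B$ is the total cofibre shifted by $[1]$.

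Let $i:\mathfrak Z\to\mathfrak M_d$ be a locally closed substack or a $\mathbb C$-point. Put
$$B_m(\mathfrak Z)=H^{-m}(\mathfrak Z,i^!\mathcal B),\qquad \mathfrak Z_S=\mathfrak Z\times_{\mathfrak M_d}\mathfrak F_S.$$
Base change gives a spectral sequence
$$E^1_{r,j}=\bigoplus_{|S|=r-1}H_j^{\rm BM}(\mathfrak Z_S)\ \Longrightarrow\ B_{r+j}(\mathfrak Z). \tag{6}$$
Its first differential is the alternating sum of the forgetful push-forwards. For $\mathfrak Z'\subset\mathfrak Z$ closed, there is a long exact sequence
$$\cdots\to B_m(\mathfrak Z')\to B_m(\mathfrak Z)\to B_m(\mathfrak Z\setminus\mathfrak Z')\to B_{m-1}(\mathfrak Z')\to\cdots. \tag{7}$$
Both respect mixed Hodge structures and the action of $\Lambda=H^*(BG_d)$.

If all objects in $\mathfrak Z$ have length $r$, then $\mathfrak Z_S$ is empty for $|S|\ge r$. Projection to the top term then gives an *edge map*
$$i^!\mathcal B[-r]\to\bigoplus_{|S|=r-1}\pi_{S*}\omega_{\mathfrak Z_S}.$$

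**Lemma 1.** *$B(\mathfrak M_d)$ is of Hodge–Tate type, and*
$$\operatorname{Gr}^W_{-2k}B_{2k+r}(\mathfrak M_d)\cong\operatorname{Tor}_r^{\mathcal H}(\mathbb Q,\mathbb Q)_{d,k}.$$

*Proof.* Take $\mathfrak Z=\mathfrak M_d$ in (6). Pull-back along $\rm gr$ identifies $E^1_{r,2k}$ with $(\mathcal H_+^{\otimes r})_{d,k}$, and the odd rows vanish.

The map forgetting $U_a$ is a smooth base change of $\mathfrak F_{(d^a,d^{a+1})}\to\mathfrak M_{d^a+d^{a+1}}$. Its push-forward therefore multiplies the $a$-th and $(a+1)$-st tensor factors. So $E^1$ is the reduced bar complex of $\mathcal H$, and $E^2$ is $\operatorname{Tor}^{\mathcal H}(\mathbb Q,\mathbb Q)$.

Row $2k$ consists of copies of $\mathbb Q(k)$. All later differentials change the row, and hence vanish. ∎

## 5. Flags in a single object

For an object $X$ of dimension $d$, write $B(X)$ for the value of $B$ on the corresponding $\mathbb C$-point. Write $F_S$ for the projective variety of chains of type $S$ in $X$.

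**Lemma 2.** *If $X$ is not semisimple, then $B(X)=0$.*

*Proof.* Choose a simple subobject $A$ of the radical of $X$. It lies in every maximal subobject, so $U+A\neq X$ for every proper subobject $U$.

For a chain $c$, let $a(c)$ be the number of members that do not contain $A$. Let $U$ be the largest of them, with $U=0$ if there is none. Then $U^+=U\oplus A$ is a nonzero proper subobject. Every member containing $A$ contains $U^+$. Let $b(c)$ be the number of members that strictly contain $U^+$.

Order the pairs $(a,b)$ lexicographically. The chains with $(a(c),b(c))\le(a,b)$ form a subcube of closed subvarieties, for the following two reasons.

- Containing $A$ is a closed condition, so $a(c)$ can only drop under specialization. On $F_S$, the number $b(c)$ is determined by $a(c)$, because $\dim U^+=\dim U+\dim A$.
- Deleting a member other than $U^+$ strictly lowers $(a(c),b(c))$. Deleting $U^+$ leaves it unchanged.

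Consider the subquotient of this finite filtration indexed by $(a,b)$. It consists of the chains with $a+b$ members, which omit $U^+$, and the chains with $a+b+1$ members, which include $U^+$. On this subquotient, the only nonzero face map is the deletion of $U^+$.

This deletion is an isomorphism from the second locus to the first. Its inverse inserts $U\oplus A$, which depends algebraically on the chain. So it induces an isomorphism on Borel–Moore homology, and every subquotient is acyclic. ∎

Now let $X=\bigoplus_\nu L_\nu\otimes\mathbb C^{m_\nu}$, where $L_1,L_2,\dots$ are pairwise nonisomorphic simple objects. Put $r=\sum m_\nu$ and $D=\sum\binom{m_\nu}2$. Subobjects of $X$ correspond to graded subspaces of $\bigoplus_\nu\mathbb C^{m_\nu}$.

Let $\mathcal W$ be the set of words $w=(w_1,\dots,w_r)$ in which each letter $\nu$ occurs $m_\nu$ times. The variety of composition series of $X$ is $\bigsqcup_{w\in\mathcal W}F_w$, where $F_w$ parametrizes those with successive factors $L_{w_1},\dots,L_{w_r}$. Each $F_w$ is a product of complete flag varieties and has dimension $D$. Put
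$$\varepsilon(w)=(-1)^{\#\{a<b\,:\,w_a>w_b\}}.$$

**Lemma 3.** *$B(X)$ is one-dimensional and lies in degree $r+2D$. The edge map sends a suitable generator to $\sum_w\varepsilon(w)[F_w]$.*

*Proof.* Let $|F|$ be the geometric realization of the diagram $(F_S)_{S\ne\emptyset}$. Its points are chains $(U_a)$ with barycentric coordinates $(t_a)$. Since $F_\emptyset$ is a point, $B_m(X)=\widetilde H_{m-2}(|F|)$.

Send such a point to $\sum_at_a\operatorname{pr}_{U_a}$, where $\operatorname{pr}$ denotes orthogonal projection in $\bigoplus\mathbb C^{m_\nu}$. By the spectral theorem, this is a continuous bijection onto the block diagonal Hermitian matrices with least eigenvalue $0$ and greatest eigenvalue $1$. It is a homeomorphism by compactness.

The target is the sphere of rays in $\big(\bigoplus_\nu\operatorname{Herm}_{m_\nu}\big)/\mathbb R\cdot1$. Its dimension is $\sum m_\nu^2-2=r+2D-2$, with the convention $S^{-1}=\emptyset$. This proves the first claim.

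Every $F_S$ has dimension at most $D$. So only $E^1_{r,2D}$ contributes to total degree $r+2D$ in (6). The edge image of a generator is thus a nonzero class $\sum a_w[F_w]$ killed by $d^1$.

Suppose $w'$ is obtained from $w$ by exchanging two distinct adjacent letters. Forgetting the intermediate subobject maps $F_w$ and $F_{w'}$ isomorphically onto the same component, with the same sign in $d^1$. No other face of a composition series maps to that component. Hence $a_{w'}=-a_w$, and $a_w$ is proportional to $\varepsilon(w)$. ∎

## 6. Objects of fixed length

Let $\mathfrak M^{\ge r}\subset\mathfrak M_d$ be the locus of objects of length at least $r$. It is closed, being the union of the images of the $\pi_S$ with $|S|=r-1$. Put $\mathfrak M^{(r)}=\mathfrak M^{\ge r}\setminus\mathfrak M^{\ge r+1}$, with inclusion $i$.

Let $\mathfrak J$ be the stack of objects of $\mathfrak M^{(r)}$ equipped with a composition series. It is open in $\bigsqcup_{|S|=r-1}\mathfrak F_S$, and hence smooth. With $\mathbf d$ running over the elements of $\Gamma_+^r$ with sum $d$, put
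$$\mathfrak Y=\bigsqcup_{\mathbf d}\prod_a\mathfrak M_{d^a}^{\rm st},\qquad Y=\bigsqcup_{\mathbf d}\prod_aM_{d^a}^{\rm st}.$$
We have maps
$$\mathfrak J\xrightarrow{\ \rm gr\ }\mathfrak Y\xrightarrow{\ \gamma\ }Y\xrightarrow{\ \tau\ }M_d,$$
where $\tau$ is direct sum. Their composite is $\kappa\pi$. The symmetric group $\Sigma_r$ acts on $\mathfrak Y$ and $Y$ over $M_d$ by permuting the factors.

Let $z_a\in H^2(\mathfrak Y)$ be the class $|d^a|^{-1}\sum_ic_1(\mathcal E_i)$ of the $a$-th factor. On each fibre $B\mathbb G_m^r$ of $\gamma$, the $z_a$ restrict to the standard generators. Write $\mathbb Q[z]=\mathbb Q[z_1,\dots,z_r]$, and regard a monomial of degree $k$ as a copy of $\mathbb Q\langle-k\rangle$. On the component $\mathbf d$ of $Y$, the Leray–Hirsch theorem gives
$$\gamma_*\omega_{\mathfrak Y}=\omega_Y\otimes\mathbb Q[z]\langle-r\rangle,\qquad(\gamma\circ{\rm gr})_*\omega_{\mathfrak J}=\omega_Y\otimes\mathbb Q[z]\langle c(\mathbf d)-r\rangle. \tag{8}$$

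**Proposition 4.** *The edge map $B_{m+r}(\mathfrak M^{(r)})\to H_m^{\rm BM}(\mathfrak J)$ is injective. Moreover, there is an isomorphism of mixed Hodge structures*
$$B_{m+r}(\mathfrak M^{(r)})\cong H_m^{\rm BM}(\mathfrak Y)^{\rm sgn},$$
*where the superscript denotes the sign-isotypic part for $\Sigma_r$.*

*Proof.* We construct a morphism of complexes on $M_d$ and check on costalks that it is an isomorphism.

**Step 1: the morphism.** The rational function
$$\Delta_{\mathbf d}=\prod_{a<b}(z_a-z_b)^{-\chi(d^b,d^a)}$$
is homogeneous of degree $c(\mathbf d)$. Choose a linear map $\lambda_{\mathbf d}:\mathbb Q[z]\to\mathbb Q[z]$, homogeneous of degree $-c(\mathbf d)$, such that
$$\lambda_{\mathbf d}(\Delta_{\mathbf d}\,g)=g\quad\text{whenever $g$ and $\Delta_{\mathbf d}\,g$ are both polynomials.}$$
Such a map exists, since one only has to extend a graded linear map from a graded subspace.

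By (8), the $\lambda_{\mathbf d}$ define a morphism $\lambda:(\gamma\circ{\rm gr})_*\omega_{\mathfrak J}\to\gamma_*\omega_{\mathfrak Y}$, without shift or twist. Composing the edge map, $\lambda$ and the sign projector gives
$$\Phi:\ (\kappa i)_*i^!\mathcal B[-r]\longrightarrow\tau_*(\gamma\circ{\rm gr})_*\omega_{\mathfrak J}\longrightarrow\big(\tau_*\gamma_*\omega_{\mathfrak Y}\big)^{\rm sgn}.$$
If $\Phi$ is an isomorphism, both assertions follow by taking cohomology.

Fix a point $\xi\in M_d$, represented by a semisimple object $X$. If $X$ does not have length $r$, both costalks at $\xi$ vanish. Otherwise we use the notation of Lemma 3. Then $\tau^{-1}(\xi)=\mathcal W$.

**Step 2: the target costalk.** This is
$$\Big(\bigoplus_{w\in\mathcal W}\mathbb Q[z]\Big)^{\rm sgn},$$
where $\Sigma_r$ simultaneously permutes the positions in words and the variables.

Introduce variables $y_{\nu,1},\dots,y_{\nu,m_\nu}$ for each $\nu$. For $g\in\mathbb Q[y]$, define $g_w\in\mathbb Q[z]$ by replacing the $y_{\nu,\bullet}$ by the $z_a$ with $w_a=\nu$, in increasing order of $a$.

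An anti-invariant tuple is determined by its entry at the sorted word. That entry can be any polynomial that is alternating under $\prod_\nu\Sigma_{m_\nu}$. Put $\delta=\prod_\nu\prod_{k<l}(y_{\nu,k}-y_{\nu,l})$. It follows that
$$f\longmapsto\big(\varepsilon(w)\,(f\delta)_w\big)_{w\in\mathcal W} \tag{9}$$
is a bijection from $\mathbb Q[y]^{\prod\Sigma_{m_\nu}}$ onto the target costalk.

**Step 3: the source costalk.** Up to the shift by $r$, this is $B(\kappa^{-1}(\xi))$. Let $\mathfrak O=[\mathrm{pt}/\operatorname{Aut}X]$ be the closed orbit in $\kappa^{-1}(\xi)$. No other object in this fibre is semisimple. By Lemma 2 and (7), we have $B(\kappa^{-1}(\xi))=B(\mathfrak O)$.

The group $\operatorname{Aut}X=\prod GL_{m_\nu}$ is connected. By Lemma 3, the $!$-restriction of $\mathcal B$ to $\mathfrak O$ is therefore a shifted constant sheaf of rank one. Thus $B(\mathfrak O)$ is free of rank one over
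$$H^*(\mathfrak O)=\mathbb Q[y]^{\prod\Sigma_{m_\nu}}.$$
Choose a generator $\beta$ that restricts to the generator of Lemma 3.

Put $\mathfrak O_w=[F_w/\operatorname{Aut}X]$. The edge image of $\beta$ lies in the top Borel–Moore homology of $\bigsqcup_w\mathfrak O_w$. In that degree, equivariant and ordinary homology agree. So the edge image of $\beta$ is $\sum_w\varepsilon(w)[\mathfrak O_w]$.

**Step 4: the map on costalks.** The fibre of $\mathfrak J\to Y$ over $w$ is $[R_w/K_w]$. Here $R_w$ is the affine space of block upper triangular representations with diagonal blocks $L_{w_1},\dots,L_{w_r}$. The group $K_w$ is the block upper triangular group with scalar diagonal blocks. Restriction to the block diagonal point, with its action of $\mathbb G_m^r$, identifies the cohomology of this fibre with $\mathbb Q[z]$.

The closed substack $\mathfrak O_w$ is the orbit of the block diagonal point. The normal space to the orbit at that point is
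$$\bigoplus_{a<b}\operatorname{Ext}_Q^1(L_{w_b},L_{w_a}),$$
and the summand $(a,b)$ has weight $z_a-z_b$. By Schur's lemma, this summand has dimension $-\chi(d^b,d^a)$ if $w_a\ne w_b$, and $1-\chi(d^b,d^a)$ if $w_a=w_b$.

The class of $\mathfrak O_w$ restricts to the Euler class of the normal space. It is therefore the polynomial
$$\Delta_{\mathbf d}\prod_{a<b,\ w_a=w_b}(z_a-z_b)=\Delta_{\mathbf d}\,\delta_w,\qquad\text{where } d^a=\dim L_{w_a}.$$

A class $f\in H^*(\mathfrak O)$ pulls back to $f_w$ on $\mathfrak O_w$. By the projection formula, the edge map sends $f\beta$ to the tuple with entries $\varepsilon(w)\Delta_{\mathbf d}(f\delta)_w$. The map $\lambda$ sends this to the tuple (9), which is already anti-invariant. By Step 2, $\Phi$ is bijective on the costalk at $\xi$. ∎

## 7. Proof of Theorem A

**Lemma 5.** *For every $r\ge1$, the sequence*
$$0\to B(\mathfrak M^{\ge r+1})\to B(\mathfrak M^{\ge r})\to B(\mathfrak M^{(r)})\to0$$
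*is exact.*

*Proof.* For a nonzero homogeneous element $v$ of a graded $\Lambda$-module, let $\operatorname{sd}(v)$ be the Krull dimension of $\Lambda/\operatorname{Ann}(v)$. A $\Lambda$-linear map cannot increase $\operatorname{sd}$, and an injective one preserves it.

We first show that every nonzero homogeneous $v\in H^{\rm BM}(\mathfrak J)$ has $\operatorname{sd}(v)=r$. The module $H^{\rm BM}(\mathfrak J)$ is finitely generated over $\Lambda$, being the equivariant Borel–Moore homology of a $G_d$-variety. By (8), it is also free of finite rank over $\mathbb Q[z_1,\dots,z_r]$.

The $\Lambda$-submodule $H^*(\mathfrak J)\,v$ contains $\mathbb Q[z]\,v$ and is contained in $H^{\rm BM}(\mathfrak J)$. Its Hilbert series therefore has a pole of order exactly $r$ at $1$, so its Krull dimension is $r$. Its annihilator in $\Lambda$ is $\operatorname{Ann}(v)$. Hence $\operatorname{sd}(v)=r$.

The edge map is $\Lambda$-linear, and it is injective by Proposition 4. So every nonzero homogeneous element of $B(\mathfrak M^{(r)})$ also has $\operatorname{sd}=r$.

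We now prove the lemma by descending induction on $r$, together with the following claim: every nonzero homogeneous element of $B(\mathfrak M^{\ge r})$ has $\operatorname{sd}\ge r$. Both are trivial for $r>|d|$.

Assume the claim for $r+1$. The connecting map $B(\mathfrak M^{(r)})\to B(\mathfrak M^{\ge r+1})$ of (7) cannot increase $\operatorname{sd}$, so it vanishes. This gives exactness. A nonzero homogeneous element of $B(\mathfrak M^{\ge r})$ either has nonzero image in $B(\mathfrak M^{(r)})$ or lies in $B(\mathfrak M^{\ge r+1})$. In both cases it has $\operatorname{sd}\ge r$. ∎

*Proof of Theorem A.* Put $V=\bigoplus_{e\in\Gamma_+}H^{\rm BM}(\mathfrak M_e^{\rm st})$. By the Künneth formula, $H^{\rm BM}(\mathfrak Y)=(V^{\otimes r})_d$, and $\Sigma_r$ acts with Koszul signs. The sign-isotypic part, shifted by $r$, is the graded symmetric power $\operatorname{Sym}^r(V[1])_d$. By Proposition 4 and Lemma 5, $B(\mathfrak M_d)$ has a finite filtration by mixed Hodge substructures with
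$$\operatorname{gr}B(\mathfrak M_d)\cong\operatorname{Sym}(V[1])_d. \tag{10}$$

By (8),
$$V_e=\bigoplus_{l\ge1}H^{\rm BM}(M_e^{\rm st})\langle-l\rangle.$$
The space $V_e[1]$ is a quotient of $B(\mathfrak M_e)$, which is of Hodge–Tate type by Lemma 1. Hence the cohomology of the smooth variety $M_e^{\rm st}$ is of Hodge–Tate type.

Say that a class of weight $-2k$ and homological degree $2k+i$ has *type* $(i,k)$. Types add under tensor products, and the parity of a class of type $(i,k)$ is that of $i$.

Borel–Moore homology is dual to compactly supported cohomology. So for each $j,k\ge0$ and $l\ge1$, the space $\operatorname{Gr}^WV_e[1]$ has $h_e^{j,k}$ basis vectors of type $(j+1,k-l)$. In $\operatorname{Sym}(V[1])$ they are exterior generators if $j$ is even and polynomial generators if $j$ is odd.

By Lemma 1, the part of $\operatorname{Gr}^WB(\mathfrak M_d)$ of type $(i,k)$ is $\operatorname{Tor}_i^{\mathcal H}(\mathbb Q,\mathbb Q)_{d,k}$. Counting dimensions in (10) gives (1) for $n=0$. The general case follows from (5). ∎

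## 8. Symmetric quivers and examples

*Proof of Corollary C.* Efimov's theorem [Ef, Theorem 1.1] says the following. After the product is twisted by a sign $(-1)^{\psi(d,e)}$ with $\psi$ bilinear, $\mathcal H$ is a free supercommutative algebra on homogeneous generators. A generator of dimension vector $d$ has parity $\chi(d,d)$.

The left side of (2) is the Hilbert series of $\mathcal H$. So there are $c_{d,k}$ generators of degree $(d,k)$.

The sign twist does not change Tor. Indeed, multiplying the summand $\mathbf d$ by $(-1)^{\sum_{a<b}\psi(d^a,d^b)}$ identifies the two bar complexes.

Now use the Koszul resolution of $\mathbb Q$ over a free supercommutative algebra. An even generator of degree $(d,k)$ contributes the factor $1+tq^kx^d$ to the generating series of Tor. An odd generator contributes $(1-tq^kx^d)^{-1}$. Degrees combine according to $\circ$. So this series is the right side of (3), and by Theorem A it is also the left side.

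The coefficient of $x^d$ on the left of (3) is $tP_d/(q-1)$ plus terms involving only smaller dimension vectors. Hence (3) determines all $P_d$ recursively. ∎

By Poincaré duality, the Poincaré polynomial of $M_d^{\rm st}$ is $u^{2-2\chi(d,d)}P_d(u^{-2},u^{-1})$.

**Pairs of matrices.** For the two-loop quiver, $M_d^{\rm st}$ is the space of pairs generating the algebra of $d\times d$ matrices, modulo conjugation. For $d=1,2,3,4$, equation (2) gives
$$(q-1)\sum_kc_{d,k}q^k=q^2,\quad q^5,\quad q^{10},\quad q^{17}+q^{15}.$$
Equation (3) then gives
$$\begin{aligned}
P_1&=q^2,\\
P_2&=q^5+tq^4,\\
P_3&=q^{10}+t(q^8+q^7)+t^2q^7,\\
P_4&=q^{17}+q^{15}+t(q^{14}+q^{13}+2q^{12}+q^{10})+t^2(q^{12}+q^{11}+2q^{10}+q^9)+t^3(q^{11}+q^9).
\end{aligned}$$
For example, $M_3^{\rm st}$ has Poincaré polynomial $1+u^3+u^4+u^5$. The classes in degrees $4$ and $5$ both have weight $6$. They cancel in the point count $P_3(q,-1)=q^{10}-q^8$.

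**Non-symmetric examples.** Whenever the stable moduli are known, (1) is completely explicit.

1. Let $Q$ be acyclic and $\theta=0$. The only stable objects are the vertex simples, so (1) equals
$$\prod_{i\in Q_0}\prod_{l\ge1}(1+tq^{-l-n_i}x_i).$$
Thus the minimal resolution of $\mathcal N$ is linear: its $i$-th term is generated in total dimension $i$.

2. Let $Q$ be the Kronecker quiver, and let $\mathcal C$ be the category of regular representations. The only nonempty stable moduli space is $M_{(1,1)}^{\rm st}=\mathbb P^1$, so $P_{(1,1)}=1+q$. The $i$-th term of the resolution is generated in dimension vector $(i,i)$. Taking $n=0$ shows that this CoHa is Koszul.

3. Let $Q$ be an oriented cycle with at least three vertices, and let $\theta=0$. Besides the vertex simples there is one family of stable objects, $M^{\rm st}_{(1,\dots,1)}=\mathbb G_m$, with $P_{(1,\dots,1)}=q+t$. The term $t$ comes from $H^1_c(\mathbb G_m)$. It contributes an infinite series of minimal second syzygies of $\mathcal N$ in dimension vector $(1,\dots,1)$.
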